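\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{result}{Result}

\title{\bf MESON CORRELATORS AND ONE PION SATURATION\\
IN THE EXACT VACUUM OF A QUARK HAMILTONIAN}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the equal time correlators of isovector meson currents in the
exact ground state of a chiral quark Hamiltonian with smooth Coulomb and
current-current colour exchange. The volume is made infinite first, and then
the number of colours. No trial state is assumed, the coupling is arbitrary,
and one formula covers all channels. When chiral symmetry is broken, the
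pseudoscalar correlator equals its one pion part up to a remainder that falls
faster than any power of the distance, uniformly down to zero quark mass. The
scalar and vector correlators have no such part. We also prove that the Pauli
principle forbids the long range pion term in every isospin symmetric vacuum
in which the quarks form a Slater determinant for each gluon field.
\end{abstract}

\section{Introduction}

The way in which current-current correlators depend on distance is one of the
most direct probes of the nonperturbative vacuum of QCD \cite{shuryak}. These
correlators have been computed on the lattice \cite{chu} and in the instanton
liquid \cite{sv}. Their most striking feature is the large enhancement of the
pseudoscalar channel over its free quark value.

Sheel, Mishra and Parikh \cite{smp} evaluated them in a variational vacuum of
BCS type. The scalar, vector and axial channels came out reasonably, but the
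pseudoscalar enhancement was about 1.2 instead of about 100. A large value
appeared only when the intermediate states were restricted by hand to one
pion. Two questions were left open: can this saturation be justified, and can
all channels be obtained from one treatment?

In Ref.~\cite{smpfluct} the same authors reproduced the data by adding a four
point term with six adjustable masses. Later variational vacua let the quark
Slater determinant depend on the gluon field, both in Coulomb gauge
\cite{tuebingen} and on the lattice \cite{lattice}. For Hamiltonians with
instantaneous colour exchange it has long been known that the Salpeter
equation, or random phase approximation (RPA), contains a Goldstone pion
\cite{adler,orsay,llanes}. Nefediev and Ribeiro \cite{nr} obtained this
equation for a large number $N$ of colours by a second Bogoliubov
transformation. They replace quark pairs by bosons and drop terms by counting
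powers of $N$. To our knowledge these errors have not been controlled, nor
have the point to point correlators been derived. The proofs of the fermionic
RPA that we know concern the Fermi gas in a fixed volume \cite{rpa}, or an
upper bound on its energy in infinite volume \cite{blps}.

Here we answer both questions for a class of such Hamiltonians. We prove that
the correlators of the true infinite volume vacuum converge to an explicit RPA
expression as $N\to\infty$. From it we derive one pion saturation, with a
bound on the error. We also show that no choice of condensate function, and no
dependence of it on the gluon field, can produce the Goldstone tail.

Section 2 introduces the Hamiltonian and its best condensate state. Section 3
treats quark propagation in the exact vacuum, and section 4 the meson
correlators. The results are collected in section 5. Those which concern the
pion are proved in section 6, and section 7 contains a discussion. The formula
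for the correlators and the saturation theorem are statements about a model
Hamiltonian at large $N$. The restriction on variational states holds for
every $N$ and does not refer to any Hamiltonian.

\section{The Quark Hamiltonian and its Condensate State}

Let $\psi=(u,d)$ carry $N$ colours and have mass $m>0$. Put
$h_0=\vec\alpha\cdot\vec k+\beta m$ and $\int_k=\int d^3k/(2\pi)^3$. The
interaction contains a smooth radial form factor $w(k)$, which is positive in
the ball $|k|<\Lambda$ and zero outside it. With $\psi_w=w\psi$, $t_0=1$ and
$t_j=i\alpha_j$ we take
\begin{equation}
H=\int\psi^\dagger h_0\psi+\frac1N\iint V_{\mu\nu}(x-y)\,j^a_\mu(x)j^a_\nu(y),
\qquad j^a_\mu=\psi_w^\dagger T^at_\mu\psi_w .
\label{H}
\end{equation}
At $m=0$ this is chirally symmetric. The Fourier transform
$\hat V_{\mu\nu}(q)$ is a real, symmetric, positive semidefinite,
$O(3)$ covariant Schwartz function with $\hat V_{00}>0$ and $\hat V_{0j}=0$.
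Its trace is denoted by $v(q)$. Only $|q|\le2\Lambda$ enters $H$, so screened
Coulomb and linear potentials of any strength are included.

In a periodic box we take the equal weight mixture of all ground states. The
\emph{vacuum} $\av{\cdot}$ is any limit point of these states as the box grows
at fixed $N$ and $m$. It is invariant under translations, colour and isospin.
The modes outside the ball are in their free ground state. We write
$\|X\|_\Omega=\av{X^\dagger X}^{1/2}$.

\subsection*{The gap equation}

On matrix kernels $X(k,k')$ define the exchange operator
\begin{equation}
(\cV X)(k,k')=W\int_q\hat V_{\mu\nu}(q)\,t_\mu\,(WX)(k-q,k'-q)\,t_\nu,
\qquad W=w(k)w(k').
\end{equation}
It conserves the total momentum $P=k-k'$. At $P=0$ it acts on matrix
functions of $k$.

A condensate state fills the modes on which
$n(k)=c\,\vec\alpha\cdot\hat k+s\beta$ equals $-1$. In the notation of
Ref.~\cite{smp}, $s=\sin2h$ and $c=\cos2h$. Outside the ball we put
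$n=h_0/|h_0|$. To leading order in $N$ and up to a constant, the energy
density per colour and flavour is
\begin{equation}
e[n]=-\int_{|k|<\Lambda}\tr\left(\tfrac12h_0n+\tfrac18\,n\cV n\right).
\end{equation}
We minimise $e$ over radial $c,s$ with $c^2+s^2\le1$. This set is weakly
compact and $\cV$ is compact at $P=0$, so a minimiser exists.

The operator $\cV$ does not mix the two Dirac structures, and
$\cV(s\beta)=\beta w^2\,v*a$, where $a=w^2s$ and
$v*a=\int_qv(q)a(k-q)$. Replacing $s$ by $|s|$ therefore does not raise $e$,
and we take $s\ge0$. The coefficient of $\beta$ in
$h_*=h_0+\frac12\cV n$ is then positive. The first order condition for a
minimum gives $n=h_*/E$ with $E=|h_*|$, that is
\begin{equation}
En=h_0+\tfrac12\cV n,\qquad 2(Es-m)=w^2\,v*a .
\label{gap}
\end{equation}
In particular $n$ and $E$ are smooth.

We say that chiral symmetry is \emph{broken} if $e$ has a minimiser with
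$s\not\equiv0$ at $m=0$. The same argument then gives (\ref{gap}), with $s>0$
in the ball and $\inf E>0$. This always happens when $V$ is multiplied by a
large enough constant. Indeed the kinetic term is bounded, while the exchange
term of $(c,s)=(0,1)$ is lower by a fixed margin than that of every $(c,0)$.
The reason is that $|\tr(\vec\alpha\cdot\hat k\,t\,\vec\alpha\cdot\hat k'\,t)|$
is at most 4 for unitary $t$, and is only $4|\hat k\cdot\hat k'|$ for $t=1$.

\subsection*{Stability}

Let a prime denote evaluation at $k'$, and put $\cL=E+E'-\cV$. We bound $\cL$
by a Schur test. The weight is suggested by the known fact that $s$ is the
wave function of the pion \cite{orsay}.

Let $v_i(q)$ be the eigenvalues of $\hat V(q)$. Then
$\cV=\int_q\sum_iv_i\,WU_{q,i}W$. The unitary $U_{q,i}$ shifts both momenta
by $q$ and multiplies on both sides by $t$, where $t=1$ or
$t=i\vec\alpha\cdot\vec e$ with a unit vector $\vec e$. Put
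$\bar s=(ss')^{1/2}$, and let a subscript $q$ mean evaluation at $(k-q,k'-q)$.
With $A_\pm=(WW_{\pm q}\,\bar s_{\pm q}/\bar s)^{1/2}$, taken to be zero where
$W=0$, we have $WU_{q,i}W=A_+U_{q,i}A_-$. Hence
\begin{equation}
2\,|(X,WU_{q,i}WX)|\le(X,(A_+^2+A_-^2)X).
\label{schur}
\end{equation}
Now $W\bar s=(aa')^{1/2}$. Define $\theta(k,k')$ by
\[
\int_qv(q)\sqrt{a(k-q)\,a(k'-q)}=\theta\,\sqrt{(v*a)(v*a)'}
\]
where $W\neq0$, and by $\theta=0$ elsewhere. The Schwarz inequality gives
$0\le\theta\le1$. Integrating (\ref{schur}) and using (\ref{gap}) we find
$\cV\le2\theta\,[(E-m/s)(E'-m/s')]^{1/2}\le\theta\,(E+E'-2m)$. Thus
\begin{equation}
\cL\ \ge\ 2m+(1-\theta)(E+E'-2m)\ \ge\ 2m .
\label{stab}
\end{equation}
The proof works in any Hilbert space of kernels in which $k$ and $k'$ are
commuting self-adjoint operators and the $U_{q,i}$ are unitary. In particular
it applies to the restriction $\cL(P)$ to a fixed total momentum.

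Two further facts hold at $m=0$ in the broken phase. For some $\kappa>0$,
\begin{equation}
\cL(P)\ge\kappa\min(P^2,1),\qquad
\ker\cL(0)\subset\{sY:\ Y\text{ a constant matrix}\}.
\label{chiral}
\end{equation}
For the first, note that $1-\theta^2$ is the squared distance in $L^2(v\,dq)$
of a unit vector from a line. Both are supported in $|q|\le2\Lambda$, where
$v$ lies between two positive constants. Replacing $v$ by 1 therefore changes
$1-\theta^2$ by a bounded factor. After this replacement Plancherel's theorem
gives $\theta=\int p(x)\cos(P\cdot x)\,d^3x$ with a probability density $p$.
For any such density, $1-\theta$ is at least a constant times $\min(P^2,1)$.
For the second fact, a zero mode must saturate (\ref{schur}), so
$A_+X=U_{q,i}A_-X$. For $t=1$ this says that $X/s$ is constant in the ball.
Outside the ball $\cL(0)=2E$, so $X=0$ there.

Finally, let $n+\delta$ be any other admissible function. From (\ref{gap}),
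\[
e[n+\delta]-e[n]=\tfrac18(\delta,\cL(0)\delta)
+\tfrac14\int_kE\tr\left[1-(n+\delta)^2\right].
\]
By (\ref{stab}) the minimiser is unique for $m>0$. At $m=0$ a second minimiser
needs $\delta\propto s\beta$ and $(n+\delta)^2=1$, so it differs only in the
sign of $s$. As $m\to0$, every weak limit point of $n$ is a minimiser with
$s\ge0$, and so $n$ converges weakly. Since $\cV$ has a smooth kernel,
(\ref{gap}) shows that $n$ and $E$ converge together with all their
derivatives.

\section{Quark Propagation in the Exact Vacuum}

In this section and the next, $m>0$ is fixed and $C$ denotes constants
independent of $N$. Fix $\Lambda'>\Lambda$. A \emph{test kernel} is a smooth
$X(k,k')$ supported in $|k|,|k'|\le\Lambda'$. Its $L^1$ norm in position space
is written $|X|$. For a test kernel with Dirac and flavour indices put
\[
\hat g(X)=\frac1N\sum_{\rm colours}\psi^\dagger X\psi-\tfrac12\Tr X .
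\]
We have $X=\chi X\chi$ for any smooth momentum cutoff $\chi$ equal to 1 on the
support. This gives the first two of the relations
\begin{equation}
\|\hat g(X)\|\le C|X|,\qquad|XY|\le C|X||Y|,\qquad
[\hat g(X),\hat g(Y)]=\frac1N\,\hat g([X,Y]).
\label{alg}
\end{equation}

Let $\hat g_w(x,y)_{\alpha\beta}=\frac1{2N}\sum_{\rm colours}
[\psi^\dagger_{w\beta}(y),\psi_{w\alpha}(x)]$. The colour Fierz identity
turns the interaction in (\ref{H}) into
\begin{equation}
-\frac N2\iint V_{\mu\nu}\tr\left[t_\mu\hat g_w(x,y)\,t_\nu\hat g_w(y,x)\right]
-\frac12\iint V_{\mu\nu}\tr[t_\mu\hat g_w(x,x)]\,\tr[t_\nu\hat g_w(y,y)]
\label{fierz}
\end{equation}
plus a constant. No one-body term arises. All products here and in (\ref{H})
are symmetrised, and the symmetrised product of two antisymmetrised bilinears
differs from the antisymmetrised product of four fields by a number.

\subsection*{The propagator}

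By (\ref{alg}) the $\hat g(X)$ are bounded and commute as $N\to\infty$. This
is the classical nature of the large $N$ limit \cite{yaffe}. Along a
subsequence, for every $\Lambda'$, all their moments converge to those of
$\Tr(gX)$. Here $g$ is a random Hermitian operator with $\|g\|\le\frac12$ and
a translation invariant law. We show that $Q=g+n/2$ vanishes.

The condition $g^2\le\frac14$ is the inequality
\begin{equation}
Q^2\le\tfrac12(nQ+Qn),
\label{pauli}
\end{equation}
familiar from the Hartree--Fock theory of the Dirac sea \cite{bbhs}. The means
$\mathbb EQ$ and $\mathbb EQ^2$ are multiplication operators in momentum
space. The first vanishes outside the ball, and by (\ref{pauli}) so does the
second. Hence $Q$ acts within the ball and has a smooth bounded kernel
$Q(x,y)$.

Let $\tr_0X=\mathbb E\tr X(x,x)$ be the trace per unit volume. In every box
the ground state energy is at most that of the condensate state. We divide by
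the volume and by $N$ and take the two limits, using (\ref{fierz}) and the
integrability of $V$. The result is
\[
\tr_0(h_*Q)-\tfrac12\tr_0(Q\,\cV Q)\le0 .
\]
Since $h_*=En$, (\ref{pauli}) gives $\tr_0(h_*Q)\ge\tr_0(EQ^2)$.

Stationary random kernels form a Hilbert space with
$(X,Y)=\tr_0(X^\dagger Y)$. By stationarity
$\mathbb E\int\|X(x,0)\|^2d^3x=\mathbb E\int\|X(0,y)\|^2d^3y$. Translations
of either argument are therefore unitary, and so are the $U_{q,i}$. Thus
(\ref{stab}) applies, and $2m(Q,Q)\le(Q,\cL Q)\le0$.

So $Q=0$ for every subsequence. With
$\delta\hat g(X)=\hat g(X)+\frac12\Tr(nX)$ we conclude that
\begin{equation}
\av{\delta\hat g(X_1)\cdots\delta\hat g(X_j)}\longrightarrow0
\qquad(N\to\infty,\ j\ge1).
\label{lln}
\end{equation}
In particular the exact propagator tends to
$S(x)=\frac12\int_ke^{ik\cdot x}\,(s-c\,\vec\gamma\cdot\hat k)$, which has the
form used in Ref.~\cite{smp}. The meson correlators measure the fluctuations
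of $\hat g$ magnified by $\sqrt N$, and (\ref{lln}) does not determine them.

\subsection*{An energy gap for flavoured states}

Let $N_u,N_d$ be the quark numbers and $E_0$ the ground state energy. We claim
that in every box and for every $N$
\begin{equation}
H-E_0\ \ge\ m\,(|N_u|+|N_d|).
\label{vw}
\end{equation}
This is a Hamiltonian form of the bound of Vafa and Witten \cite{vw}. The
indefinite form used in the proof is also used in work on the fermion sign
problem \cite{sign}.

The modes with $|k|>\Lambda'$ are free and may be omitted. Let $2D$ be the
number of remaining modes of one flavour. Diagonalising $\hat V$ and
separating $\cos q\cdot x$ from $\sin q\cdot x$, we write the interaction as
$\sum_r\pm(\psi^\dagger b_r\psi)^2$. Each $b_r$ is Hermitian, traceless and
flavour independent. Its Dirac structure is 1 for the upper sign and
$\vec\alpha\cdot\vec e$ for the lower sign.

Apply the Trotter formula with step $\epsilon$ to $e^{-\ell H}$, and linearise
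each square by a Gaussian integral. Then
$\Tr(z_u^{N_u}z_d^{N_d}e^{-\ell H})$ is a limit of Gaussian averages of
$p(z_u)p(z_d)$, where
\[
p(z)=z^{-D}\det(1+z\cT).
\]
The matrix $\cT$ is a product of exponentials $e^b$. Here $b$ is
$-\epsilon m\beta$, or $-\epsilon\vec\alpha\cdot\vec k$, or a multiple of
$b_r$ which is imaginary for the upper sign and real for the lower sign.

Except for the mass factors, $b^\dagger\beta+\beta b=0$. For a mass factor
$e^b\beta e^b\le e^{\pm2\epsilon m}\beta$ with either sign, and
$e^b\beta e^b<\beta$. Hence
\[
\cT^\dagger\beta\cT\le e^{\pm2m\ell}\beta,\qquad\cT^\dagger\beta\cT<\beta .
\]
Let $\cT y=\lambda y$. The strict inequality excludes $y^\dagger\beta y=0$.
The other two then give $|\lambda|\le e^{-m\ell}$ or $|\lambda|\ge e^{m\ell}$.

The matrix $\Gamma_5=i\beta\gamma_5$ anticommutes with $\vec\alpha$ and
$\beta$. So $\Gamma_5b\Gamma_5=-b^\dagger$ for every factor, and
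$\Gamma_5\cT\Gamma_5=(\cT^\dagger)^{-1}$. The eigenvalues of $\cT$ are
therefore $\lambda_i$ and $1/\bar\lambda_i$, with $i=1,\dots,D$ and
$|\lambda_i|\le e^{-m\ell}$. Consequently
\[
p(z)=\Delta\prod_{i=1}^D(1+z\lambda_i)(1+\bar\lambda_i/z),
\qquad\Delta=\prod_i1/\bar\lambda_i ,
\]
and $\Delta$ is real because $\det\cT=1$.

The coefficient of $z^j$ in $p$ is at most $4^D|\Delta|e^{-m\ell|j|}$ in
modulus, whereas $p(1)^2\ge\Delta^2(1-e^{-m\ell})^{4D}$. For $m\ell\ge1$, a
sector thus contributes to $\Tr e^{-\ell H}$ a fraction of at most
$e^{-m\ell(|N_u|+|N_d|)}$ times a constant depending only on $D$. Letting
$\epsilon\to0$ and then $\ell\to\infty$ proves (\ref{vw}).

\section{Meson Correlation Functions}

Let $\Gamma$ be one of the sixteen Hermitian basis matrices of the Dirac
algebra. For $x\ne0$ we define
\begin{equation}
J_\Gamma=u^\dagger\Gamma d,\qquad
R_\Gamma(x)=\tfrac12\av{\{J_\Gamma(x)^\dagger,J_\Gamma(0)\}} .
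\end{equation}
The choice $\Gamma=\Gamma_5$ gives the pseudoscalar correlator $R_5$. For free
massless quarks it equals $R_0=N/(\pi^4x^6)$.

We first study the smeared operators
\[
O(f)=N^{-1/2}\sum_{\rm colours}u^\dagger fd=\sqrt N\,\hat g(f\tau_+),
\]
where $f$ is a test kernel with Dirac indices only. We follow the equation of
motion method \cite{rowe}, but estimate the terms which that method discards.
In this section $(f,f')=\Tr f^\dagger f'$, and we put
\[
\eta f=\tfrac12[n,f].
\]
The operator $\eta$ is $+1$ on kernels that create a quark antiquark pair,
$-1$ on those that destroy one, and $0$ on those that scatter a quark or an
antiquark. The range of the projection $\eta^2$ will be called the \emph{pair
space}. From (\ref{alg}) and (\ref{lln}),
\begin{equation}
\av{[O(f)^\dagger,O(f')]}\longrightarrow(f,\eta f').
\label{ccr}
\end{equation}

\subsection*{The equation of motion}

Commute $O(f)$ with (\ref{fierz}). Each resulting product has one flavour
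diagonal factor and one factor of type $u^\dagger d$. Hence
\begin{equation}
[H,O(f)]=O([h_0,f])+\int d\rho\ \hat g(X_\rho)\,O(f_\rho)+\frac1N(\cdots),
\qquad\int d\rho\,|X_\rho||f_\rho|\le C|f| .
\label{eom}
\end{equation}
Here $\rho$ collects $x$, $y$ and the discrete indices, and $X_\rho$ is
flavour diagonal. The dots stand for terms of the same two kinds with the same
bound.

To check the bound, write an entry of $\hat g_w(x,y)$ as $\hat g(Y_{xy})$. The
rank one kernel $Y_{xy}$ is concentrated near $y$ and $x$. So
$|[Y_{xy},f\tau_+]|$ is bounded by a function of $x$ plus a function of $y$,
each with integral at most $C|f|$. The other integration converges because of
$V(x-y)$. All kernels decrease rapidly, so these formulas are the infinite
volume limits of those in a box. Ground state inequalities for commutators
with $H$ therefore pass to the vacuum.

If $\hat g(X_\rho)$ is replaced by its limit $-\frac12\Tr(nX_\rho)$, the first
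two terms of (\ref{eom}) become $O(\cA f)$, where
\begin{equation}
\cA f=[h_*,f]-\cV\eta f .
\end{equation}
The self energy in $h_*$ comes from the terms in which the diagonal factor was
not commuted with $O(f)$. The term $\cV\eta f$ comes from the others. Since
$\eta^2[h_*,f]=(E+E')\eta f$, we have
\begin{equation}
\eta^2\cA=K\eta,\qquad K=\eta^2\cL\,\eta^2 .
\label{K}
\end{equation}
By (\ref{stab}), $K\ge2m$ on the pair space.

\subsection*{Bounds on the fluctuations}

Write $O=O(f)$. The operator $X=O^j$ changes $N_u$ by $j$ and $N_d$ by $-j$.
By (\ref{vw}) the ground states have $N_u=N_d=0$, and
\begin{equation}
2jm\left(\|X\|_\Omega^2+\|X^\dagger\|_\Omega^2\right)
\le\av{[X^\dagger,[H,X]]}.
\label{dc}
\end{equation}

For $j=1$, (\ref{alg}) and (\ref{eom}) show that the double commutator is an
integral of products of $\hat g$'s, with norm at most $C|f|^2$. By (\ref{lln})
its expectation tends to $(f,\eta\cA f)$. Thus
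\begin{equation}
\|O\|_\Omega+\|O^\dagger\|_\Omega\le C|f|,\qquad
\limsup_{N\to\infty}\left(\|O\|_\Omega^2+\|O^\dagger\|_\Omega^2\right)
\le\frac{(\eta f,K\eta f)}{2m}.
\label{m2}
\end{equation}

For $j=2$ call a factor $O(\cdot)$ or $O(\cdot)^\dagger$ \emph{large}. By
(\ref{alg}) a large factor is $\sqrt N$ times a $\hat g$. The commutator of two
large factors is a $\hat g$, and that of a large factor with a $\hat g$ is
$N^{-1/2}$ times a $\hat g$. Each term of $[H,O^2]$ has two large factors.
Commuting with $O^{\dagger2}$ brings in two more and removes two. So each term
of the double commutator is a product of two large factors and some
$\hat g$'s.

We move the large factors to the two ends of the product, which produces only
bounded terms. The Schwarz inequality and (\ref{m2}) then bound the
expectation by $C|f|^4$. Now
$O^\dagger OO^\dagger O=O^{\dagger2}O^2+O^\dagger[O,O^\dagger]O$, and
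similarly with $O$ and $O^\dagger$ exchanged. Hence (\ref{dc}) gives
\begin{equation}
\|O^\dagger O\|_\Omega+\|OO^\dagger\|_\Omega\le C|f|^2 .
\label{m4}
\end{equation}

We can now justify the linearisation. With
$Y=\delta\hat g(X)^\dagger\delta\hat g(X)$,
\[
\|\delta\hat g(X)\,O\|_\Omega^2=\av{YO^\dagger O}+\av{[O^\dagger,Y]O}
\le\|Y\|_\Omega\|O^\dagger O\|_\Omega+CN^{-1/2}|X|^2|f|^2 .
\]
By (\ref{lln}) and (\ref{m4}) this tends to zero, and it is at most
$C|X|^2|f|^2$. The same holds for the adjoint product, because exchanging the
two factors costs $O(N^{-1/2})$ in norm. Dominated convergence in (\ref{eom})
gives
\begin{equation}
\big\|[H,O(f)]-O(\cA f)\big\|_\Omega\to0,\qquad
\big\|[H,O(f)^\dagger]+O(\cA f)^\dagger\big\|_\Omega\to0 .
\label{lin}
\end{equation}

\subsection*{The limiting correlators}

By (\ref{m2}) we may pass to a subsequence along which
$\av{O(f)^\dagger O(f')}\to(f,Gf')$ for all test kernels. The second bound in
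(\ref{m2}) shows that $G$ is a bounded operator on the pair space and vanishes
on its complement. By (\ref{ccr}),
$\av{O(f')O(f)^\dagger}\to(f,(G-\eta)f')$.

In a ground state $\av{O^\dagger[H,O]}\ge0$ and $\av{O[H,O^\dagger]}\ge0$.
Using (\ref{K}) and (\ref{lin}) we obtain
\begin{equation}
G\ge0,\qquad GK\eta\ge0,\qquad G-\eta\ge0,\qquad(G-\eta)K\eta\le0 .
\label{four}
\end{equation}
These four conditions determine $G$. On the pair space put
\begin{equation}
B=K^{1/2}\eta K^{1/2},\qquad\tilde G=K^{1/2}GK^{1/2}.
\end{equation}
The operator $B$ is self-adjoint and invertible. Since $\tilde GB\ge0$, this
product is self-adjoint, so $\tilde G$ commutes with $B$. On the subspace where
$B<0$ the first two conditions force $\tilde G=0$. On the subspace where $B>0$
the last two force $\tilde G=B$. So $G$ does not depend on the subsequence,
and the symmetrised correlator tends to
\begin{equation}
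\cC=G-\tfrac12\eta=\tfrac12\,K^{-1/2}\,|B|\,K^{-1/2}.
\label{cov}
\end{equation}
The spectrum of $B$ is that of the Salpeter equation $K\xi=\omega\eta\xi$. By
(\ref{lin}) its positive part consists of the meson energies. In the
condensate state Wick's theorem gives $\frac12$ in place of $\cC$.

It remains to remove the smearing. The correlator is the sum of a Wick term,
bilinear in the propagator, and a connected four point term. The connected
term involves only modes in the ball. It is therefore unchanged when $\psi$ is
replaced by $\chi\psi$, with $\chi=1$ on the ball. Its limit is found by
subtracting the smeared Wick term from (\ref{cov}). The Wick terms converge by
(\ref{lln}). This proves the first of the following results.

\section{Results}

From now on all operators are taken at fixed total momentum $P$. They act on
matrix functions $X(k+P/2,k-P/2)$ of $k$, with
$(X,Y)=\int_k\tr X^\dagger Y$. A constant matrix $\Gamma$ is understood to be
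projected on the pair space. Where $W=0$ we have $\cC=\frac12$, so we restrict
$k$ to the ball. We write $n(x)$ for the Fourier transform of $n$.

\begin{result}[All channels]
For every $m>0$, every interaction of section 2, every $\Gamma$ and every
$x\ne0$, the limit $r_\Gamma(x)=\lim_{N\to\infty}R_\Gamma(x)/N$ exists, and
\begin{equation}
r_\Gamma(x)=-\tfrac14\tr[\Gamma n(x)\Gamma n(-x)]
+\int_Pe^{iP\cdot x}\,\big(\Gamma,[\cC(P)-\tfrac12]\Gamma\big).
\label{main}
\end{equation}
\end{result}

The first term is the expression evaluated in Ref.~\cite{smp}. The second is
of the same order in $N$ and contains no new parameter. Its integrand vanishes
for $|P|\ge2\Lambda$, so it is bounded and leaves the free short distance
singularity unchanged.

In the broken phase let $\sigma=2\int_ks$ at $m=0$. This is the condensate
$-\av{\bar uu}$ per colour. We define $r_\Gamma$ at $m=0$ as the limit
$m\to0$.

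\begin{result}[One pion saturation]
Let chiral symmetry be broken. For small $P$ and $0\le m\le m_0$ the lowest
meson energy $\omega(P)$ is isolated, and $\omega^2$ is smooth in $P$. There
are smooth functions $Z_\Gamma(P)\ge0$, and a smooth radial cutoff $\zeta$
equal to 1 near $P=0$, such that for every $j$ and all $|x|\ge1/\Lambda$
\begin{equation}
\left|\,r_\Gamma(x)-\int_Pe^{iP\cdot x}\,\zeta(P)\,
\frac{Z_\Gamma(P)}{2\omega(P)}\right|\le\frac{C_j}{|x|^j},
\label{sat}
\end{equation}
with $C_j$ independent of $m$. For the scalar and vector currents
$Z_\Gamma=0$.

Moreover there are constants $F_t,F_s>0$ such that
$\omega(0)^2=(2m\sigma/F_t^2)\,[1+o(1)]$ as $m\to0$, and
\begin{equation}
r_5(x)=\frac{\sigma^2}{2\pi^2F_tF_s}\,\frac{\mu K_1(\mu|x|)}{|x|}\,[1+o(1)],
\qquad\mu^2=\frac{2m\sigma}{F_s^2},
\label{bessel}
\end{equation}
as $m\to0$ and $|x|\to\infty$ with $\mu|x|$ bounded. Here $K_1$ is the
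modified Bessel function.
\end{result}

The uniformity in $m$ is the essential point of (\ref{sat}). The range of the
pion term grows without bound as $m\to0$, while that of the remainder does
not. Equation (\ref{bessel}) has the form which Ref.~\cite{smp} obtained by
assuming saturation. The single decay constant is replaced by the temporal and
spatial constants $\sqrt NF_t$ and $\sqrt NF_s$. This distinction is known for
instantaneous interactions \cite{orsay}. Table~\ref{tab} shows the behaviour
in the chiral limit.

\begin{table}[ht]
\centering
\caption{The correlators $r_\Gamma$ at large distance for $m=0$. ``Rapid''
means a decrease faster than any power.}
\label{tab}
\medskip
\begin{tabular}{cccc}
\hline
CHANNEL & $\Gamma$ & CONDENSATE STATE & EXACT VACUUM\\
\hline
\\[-2mm]
Pseudoscalar & $i\beta\gamma_5$ & rapid &
$\dfrac{\sigma^2}{2\pi^2F_tF_s\,x^2}+O(x^{-4})$\\[4mm]
Scalar & $\beta$ & rapid & rapid\\[1mm]
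Vector & $1,\ \alpha_j$ & rapid & rapid\\[1mm]
Axial & $\gamma_5,\ \gamma_5\alpha_j$ & rapid & $O(x^{-4})$\\[1mm]
\hline
\end{tabular}
\end{table}

The last result concerns variational states. We call a state
\emph{conditionally Gaussian} if its quark correlations are averages, over a
random field with a translation invariant law, of those of Slater determinants
which are the same for $u$ and $d$. The dependence on the random field is
arbitrary. The vacuum of Ref.~\cite{smp} is of this kind. So are those of
Ref.~\cite{tuebingen} for two degenerate flavours, the random field being the
gluon field.

\begin{result}[Pauli bound]
In a conditionally Gaussian state let $\varrho$ be the density of quarks plus
antiquarks of one flavour, counted from a free Dirac vacuum of any mass. Then
for every $N$ and every $\Gamma$
\begin{equation}
\int d^3x\,\Big(\sqrt{|R_\Gamma(x)|}-\sqrt{R_0(x)}\Big)_+^2\ \le\ \varrho ,
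\label{nogo}
\end{equation}
where $(\cdot)_+$ is the positive part. If the currents are built from
$\chi\psi$, with a smooth momentum cutoff $0\le\chi\le1$, then
$\int d^3x\,|R_\Gamma|\le4N\int_k\chi^2$, even when $\varrho$ is infinite.
\end{result}

Neither inequality allows a tail $1/x^2$. Results 2 and 3 are proved in the
next section.

\section{Pseudoscalar Channel}

\subsection*{Isolating the pion}

The smooth unitary matrix $(1+n\beta)/\sqrt{2+2s}$ transforms $n$ into
$\beta$. We apply it on both sides of each kernel. Then $\eta$ and the pair
space no longer depend on $P$ or $m$. The operator $K$ is bounded and is smooth
in $P$, with derivatives continuous in $m$ down to $m=0$. It is the sum of
$E+E'$ and a compact operator.

Consider first $P=0$ and $m=0$. By (\ref{chiral}) a zero mode of $K$ has the
form $sY$. It lies in the pair space only if $Y$ anticommutes with $n(k)$
throughout the ball. Since $s>0$, and $c\neq0$ near the boundary, $Y$ must
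anticommute with $\beta$ and all $\alpha_j$. So $Y\propto\Gamma_5$.
Conversely, $t\Gamma_5t=\Gamma_5$ for the matrices $t$ of section 2, and
(\ref{gap}) gives for every $m$
\begin{equation}
K(0)\,(s\Gamma_5)=2m\,\Gamma_5 .
\label{ward}
\end{equation}
Thus at $P=m=0$ zero is a simple isolated eigenvalue of $K$, with eigenvector
$\xi_0=s\Gamma_5$. We note that
\[
(\xi_0,\eta\xi_0)=\int_ks^2\tr n=0,\qquad(\Gamma_5,\xi_0)=2\sigma,\qquad
(\Gamma,\xi_0)=0\quad(\Gamma\ne\Gamma_5).
\]

Keep $\xi_0$ fixed. For small $P$, $m$ and complex $z$, the compression of
$K-z\eta$ to the orthogonal complement of $\xi_0$ has an inverse $\cR(z)$.
The Schur complement formula reads
\begin{equation}
(K-z\eta)^{-1}=\cR(z)+\frac{\xi(z)\,\xi(\bar z)^\dagger}{\Phi(z)},
\label{fesh}
\end{equation}
where $\xi(z)=\xi_0-\cR(z)(K-z\eta)\xi_0$ and
$\Phi(z)=(\xi_0,(K-z\eta)\xi(z))$. At $P=m=0$ this gives
\begin{equation}
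\Phi(z)=-2F_t^2z^2+O(z^3),\qquad
2F_t^2=(\eta\xi_0,\cR(0)\eta\xi_0)>0 ,
\label{Ft}
\end{equation}
which defines $F_t$.

Choose a small closed disc $|z|\le z_0$ that contains no other zero. By
Rouch\'e's theorem $\Phi$ has exactly two zeros in it for all small $P$ and
$m$. For $(P,m)\ne(0,0)$ we have $K>0$ by (\ref{stab}) and (\ref{chiral}).
These zeros are then the points of the spectrum of $B$ in the disc, so they are
real and nonzero. Hermitian conjugation of kernels, combined with parity,
preserves $P$ and $K$ and reverses $\eta$. The zeros are therefore
$\pm\omega(P)$, and they are simple. The formula
\[
2\omega^2=\frac1{2\pi i}\oint_{|z|=z_0}z^2\,\frac{\Phi'(z)}{\Phi(z)}\,dz
\]
shows that $\omega^2$ is smooth in $P$, with derivatives continuous in $m$.

\subsection*{The remainder}

Let $\nu_\Gamma$ be the spectral measure of $B$ for the vector
$K^{-1/2}\Gamma$. Then
\[
\Pi_\Gamma(z)\equiv(\Gamma,(K-z\eta)^{-1}\Gamma)
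=\int\frac{\lambda\,d\nu_\Gamma(\lambda)}{\lambda-z},\qquad
(\Gamma,\cC\Gamma)=\tfrac12\int|\lambda|\,d\nu_\Gamma(\lambda).
\]
The points $\pm\omega$ contribute $Z_\Gamma/2\omega$ to $(\Gamma,\cC\Gamma)$,
where
\begin{equation}
Z_\Gamma=\omega^2\,\nu_\Gamma(\{\pm\omega\})
=-\frac1{2\pi i}\oint_{|z|=z_0}z\,\Pi_\Gamma(z)\,dz .
\label{Z}
\end{equation}
So $Z_\Gamma$ has the same regularity as $\omega^2$.

The rest of $(\Gamma,\cC\Gamma)$ is a combination of integrals of
$\Pi_\Gamma$ over two fixed closed contours. They cross the real axis at
$\pm z_0$ and beyond $\pm\|K\|$. On them $K-z\eta$ is invertible, even at
$P=m=0$. Only nonreal $z$ needs comment. There $K-z\eta$ is invertible up to a
compact operator, so it suffices to show that it is injective. If
$K\xi=z\eta\xi$, the imaginary part of $(\xi,K\xi)=z(\xi,\eta\xi)$ shows that
both sides vanish. Then $K\xi=0$ because $K\ge0$, and so $\xi=0$. The rest is
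therefore smooth near $P=0$, uniformly in $m$.

Away from $P=0$, (\ref{chiral}) and continuity keep $K$ strictly positive for
$m\le m_0$. There $\cC$ itself is smooth, uniformly in $m$. Hence
\[
\big(\Gamma,[\cC-\tfrac12]\Gamma\big)-\zeta Z_\Gamma/2\omega
\]
has compact support in $P$, and each of its derivatives is bounded uniformly
in $m$. The derivatives of $n(k)$ of order $j$ are $O((1+|k|)^{-j})$, also
uniformly in $m$. Integration by parts in both terms of (\ref{main}) proves
(\ref{sat}).

A reflection in a plane containing $P$ commutes with $K$ and $\eta$, and
$\xi_0$ is odd under it. So $\xi(z)$ is odd too. The matrices $1$ and $\beta$
are even under every such reflection. The matrix $\alpha_j$ is even when the
plane also contains the $j$th axis. By (\ref{fesh}), $Z_\Gamma=0$ for the
scalar and vector currents.

\subsection*{The pion term}

At $P=m=0$, equations (\ref{fesh})--(\ref{Z}) give
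$Z_\Gamma=|(\Gamma,\xi_0)|^2/2F_t^2$. This equals $2\sigma^2/F_t^2$ for
$\Gamma_5$, and zero for all other $\Gamma$.

For $(P,m)\ne(0,0)$ we have
\[
(\Gamma_5,K^{-1}\Gamma_5)=\frac{Z_5}{\omega^2}
+\frac1{2\pi i}\oint_{|z|=z_0}\Pi_5(z)\,\frac{dz}z .
\]
The last term is the mass of $\nu_5$ outside the disc. It is nonnegative and
bounded. At $P=0$ the left side is $(\sigma/m)[1+o(1)]$ by (\ref{ward}). This
gives the stated Gell-Mann--Oakes--Renner relation for $\omega(0)$.

At $m=0$ the left side is $O(P^{-2})$ by (\ref{chiral}). Since $\omega^2$ is
smooth, radial and zero at $P=0$, it follows that
$\omega^2=c_\pi^2P^2+O(P^4)$ with $c_\pi>0$. We define $F_s=c_\pi F_t$. By
continuity of the second derivatives, $\omega\ge c_\pi|P|/2$ for all small $P$
and $m$. The limit $m\to0$ may thus be taken under the integrals in
(\ref{main}) and (\ref{sat}).

Now put $P=p/|x|$, and let $m\to0$ and $|x|\to\infty$ with $\mu|x|\to y$. The
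function $\zeta Z_5/(2|x|\omega)$ converges for $p\neq0$, with its derivatives,
to $\sigma^2/(F_tF_s\sqrt{p^2+y^2})$. Its derivatives of order $j$ are bounded
by a fixed multiple of $|p|^{-1-j}$. We split off a neighbourhood of $p=0$ and
integrate by parts four times in the rest. Dominated convergence then applies
to both pieces. Since
\[
\int_p\frac{e^{ip\cdot\hat x}}{\sqrt{p^2+y^2}}=\frac{yK_1(y)}{2\pi^2},
\]
we obtain (\ref{bessel}). This completes the proof of Result 2.

At $m=0$ we have $Z_\Gamma(P)=Z_\Gamma(0)+O(P^2)$. For $\Gamma_5$ this follows
from rotation invariance, and otherwise from $Z_\Gamma\ge0=Z_\Gamma(0)$. So
$Z_\Gamma/2\omega$ differs from $Z_\Gamma(0)/(2c_\pi|P|)$ by a function whose
derivatives of order $j$ are $O(|P|^{1-j})$. Splitting the integral at
$|P|=1/|x|$ shows that this difference contributes $O(x^{-4})$. This gives the
remaining entries of Table~\ref{tab}.

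\subsection*{Why Gaussian states miss the pion}

We turn to Result 3. For each value of the random field let $g+\frac12$ be the
projection on the occupied states of one flavour. Traces now include colour.
Wick's theorem gives
\[
R_\Gamma(x)=-\mathbb E\tr[\Gamma g(x,0)\,\Gamma g(0,x)] .
\]
There is no other contraction, because no determinant mixes $u$ and $d$. As in
Weingarten's inequality \cite{weingarten}, it follows that
$|R_\Gamma(x)|\le\mathbb E\|g(x,0)\|^2$, where $\|\cdot\|$ is the
Hilbert--Schmidt norm of a matrix.

Write $g=-n_0/2+Q$, where $n_0$ belongs to the free vacuum of mass $m$. With
$y=m|x|$,
\[
\|\tfrac12n_0(x)\|^2=R_0(x)\,\tfrac14y^4\left[K_1(y)^2+K_2(y)^2\right]
\le R_0(x),
\]
because the factor multiplying $R_0$ decreases from the value 1 at $y=0$. The
triangle inequality gives
$\sqrt{|R_\Gamma|}\le\sqrt{R_0}+(\mathbb E\|Q(x,0)\|^2)^{1/2}$. Inequality
(\ref{pauli}), with $n_0$ in place of $n$, gives
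\[
\int d^3x\ \mathbb E\|Q(x,0)\|^2=\tr_0Q^2\le\tr_0(n_0Q)=\varrho .
\]
This proves (\ref{nogo}).

For the smeared currents the two contractions are the kernels of
$X_\pm=\chi(\frac12\pm g)\chi$. Since $0\le X_\pm\le\chi^2\le1$, we have
$\tr_0X_\pm^2\le4N\int_k\chi^2$. The Schwarz inequality then gives the second
statement of Result 3.

The vacuum of (\ref{H}) has $\varrho/N\le4\int_{|k|<\Lambda}1$. If it were
conditionally Gaussian for arbitrarily large $N$ at arbitrarily small $m$,
Fatou's lemma and (\ref{nogo}) would contradict the tail in Table~\ref{tab}.
In the broken phase, for small $m$ and then large $N$, it is therefore not of
this form.

The bound is restrictive at the physical pion mass too. In a relativistic
theory the spectral density is positive, so $R_5$ is at least its one pion
term. By current algebra that term is
$\Sigma^2m_\pi K_1(m_\pi x)/(2\pi^2f_\pi^2x)$, with $\Sigma=-\av{\bar uu}$.
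Its integral over space is $\Sigma^2/(f_\pi^2m_\pi)$. For
$\Sigma=(240\ {\rm MeV})^3$, $f_\pi=93$ MeV and $m_\pi=138$ MeV this is about
$20.8\ {\rm fm}^{-3}$.

Since $yK_1(y)\le1$, more than $11.4\ {\rm fm}^{-3}$ comes from $x>1$ fm. The
integral of $R_0$ over the same region is $(4/\pi^3)\ {\rm fm}^{-3}$ for
$N=3$. Thus (\ref{nogo}) requires
\[
\varrho\ge\big(\sqrt{11.4}-\sqrt{0.13}\big)^2\ {\rm fm}^{-3}>9\ {\rm fm}^{-3}.
\]
The state of Ref.~\cite{smp} has $s=e^{-R^2k^2/2}$ with $R=0.96$ fm. Its
density is $\varrho=6\int_k(1-c)\le6\int_ks^2<0.16\ {\rm fm}^{-3}$, which is
too small by a factor of more than fifty.

\section{Summary and Discussions}

We have obtained the isovector meson correlators of the Hamiltonian (\ref{H})
at large $N$ from its exact infinite volume vacuum. Equation (\ref{main}) is
the common treatment of all channels which Ref.~\cite{smp} found to be
missing. One pion saturation follows from it, with the error bound
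(\ref{sat}).

The calculation also explains the mixed success of the condensate ansatz. The
best condensate state gives the correct propagator at large $N$, but it omits a
term of leading order in the correlators. That term has short range in the
scalar and vector channels. In the pseudoscalar channel it contains the pion,
and in the chiral limit it makes $R_5/R_0$ grow like $x^4$. By Result 3, a
dependence of the Slater determinant on the gluon field cannot restore this
tail. A trial state must contain further correlations between the quarks, such
as those generated by the mesonic Bogoliubov transformation of Ref.~\cite{nr}.

Results 1 and 2 have limitations. The interaction has a form factor and is
screened, so an unscreened linear potential is not covered. The limit
$N\to\infty$ is taken before $m\to0$, and we have no rate of convergence in
$N$. A quantitative comparison at $N=3$ would need such a rate, as well as a
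numerical solution of (\ref{gap}), which we have not attempted.

\begin{thebibliography}{99}
\bibitem{shuryak} E. V. Shuryak, {\it Rev. Mod. Phys.} {\bf 65}, 1 (1993).
\bibitem{chu} M.-C. Chu, J. M. Grandy, S. Huang and J. W. Negele,
{\it Phys. Rev.} {\bf D48}, 3340 (1993).
\bibitem{sv} E. V. Shuryak and J. J. M. Verbaarschot, {\it Nucl. Phys.}
{\bf B410}, 55 (1993).
\bibitem{smp} V. Sheel, H. Mishra and J. C. Parikh, {\it Quark propagator and
meson correlators in the QCD vacuum}, hep-ph/9707325.
\bibitem{smpfluct} V. Sheel, H. Mishra and J. C. Parikh, {\it Hadronic
correlators and condensate fluctuations in QCD vacuum}, hep-ph/9603421.
\bibitem{tuebingen} M. Pak and H. Reinhardt, arXiv:1310.1797; P. Vastag,
H. Reinhardt and D. Campagnari, arXiv:1512.06733.
\bibitem{lattice} J. Bender, P. Emonts and J. I. Cirac, arXiv:2304.05916;
G. Rouxinol, J. Bender, M. Grossi, P. Emonts and J. C. Halimeh,
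arXiv:2607.26131.
\bibitem{adler} S. L. Adler and A. C. Davis, {\it Nucl. Phys.} {\bf B244},
469 (1984).
\bibitem{orsay} A. Le Yaouanc, L. Oliver, S. Ono, O. P\`ene and J.-C. Raynal,
{\it Phys. Rev.} {\bf D31}, 137 (1985).
\bibitem{llanes} F. J. Llanes-Estrada and S. R. Cotanch, hep-ph/0101078.
\bibitem{nr} A. V. Nefediev and J. E. F. T. Ribeiro, hep-ph/0409112;
Yu. S. Kalashnikova, A. V. Nefediev and J. E. F. T. Ribeiro, arXiv:1707.04886.
\bibitem{rpa} N. Benedikter, P. T. Nam, M. Porta, B. Schlein and
R. Seiringer, arXiv:2005.08933; M. R. Christiansen, C. Hainzl and P. T. Nam,
arXiv:2106.11161.
\bibitem{blps} N. Benedikter, S. Lill, M. Porta and B. Schlein,
arXiv:2610.25262.
\bibitem{yaffe} L. G. Yaffe, {\it Rev. Mod. Phys.} {\bf 54}, 407 (1982).
\bibitem{bbhs} V. Bach, J.-M. Barbaroux, B. Helffer and H. Siedentop,
{\it Commun. Math. Phys.} {\bf 201}, 445 (1999); C. Hainzl, M. Lewin and
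J. P. Solovej, {\it Commun. Pure Appl. Math.} {\bf 60}, 546 (2007).
\bibitem{vw} C. Vafa and E. Witten, {\it Nucl. Phys.} {\bf B234}, 173 (1984).
\bibitem{sign} L. Wang, Y.-H. Liu, M. Iazzi, M. Troyer and G. Harcos,
{\it Phys. Rev. Lett.} {\bf 115}, 250601 (2015); Z.-C. Wei, arXiv:1712.09412.
\bibitem{rowe} D. J. Rowe, {\it Rev. Mod. Phys.} {\bf 40}, 153 (1968).
\bibitem{weingarten} D. Weingarten, {\it Phys. Rev. Lett.} {\bf 51}, 1830
(1983).
\end{thebibliography}
\end{document}
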